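\documentclass[3p]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm{e}}
\newcommand{\OT}{{\Omega_{T}}}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\begin{frontmatter}
\title{A short proof of the singular limit for nonlocal conservation laws with \texorpdfstring{$p$}{p}-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scalar conservation laws whose velocity depends on an exponentially weighted $p$-norm of the downstream density. Chiarello, Keimer and Pflug proved that the solutions converge to the local entropy solution as the look-ahead distance vanishes. We give a short proof of their theorem. The nonlocal solution satisfies every Kru\v{z}kov inequality, up to a flux error controlled by the gap between the density and the nonlocal term. The quadratic entropy shows that this gap vanishes, and doubling the variables finishes the proof. No total variation estimate, compactness argument or single-entropy criterion is needed.

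The argument is the same for all $p\in(0,\infty)$. It removes the restriction on the initial datum for $p<1$ and the assumption of finite total variation, and it allows nonconcave fluxes. For data of finite total variation and a velocity with negative derivative, it gives a convergence rate of order $1/4$.
\end{abstract}
\begin{keyword}
nonlocal conservation laws\sep $p$-norm\sep singular limit\sep entropy solution\sep doubling of variables
\MSC[2020]{35L03, 35L65, 76A30}
\end{keyword}
\end{frontmatter}

\section{Introduction}
In nonlocal traffic models, drivers choose their speed according to an average $W_\eta$ of the density $q_\eta$ over a distance of order $\eta$ ahead of them \cite{BG,KP17}. The singular limit problem asks whether the passage
\[
\textbf{nonlocal: }\ \partial_tq_\eta+\partial_x\big(V(W_\eta)q_\eta\big)=0
\qquad\overset{\eta\to0}{\longrightarrow}\qquad
\textbf{local: }\ \partial_tq+\partial_x\big(V(q)q\big)=0
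\]
can be justified, and whether it selects the entropy solution. The question arose from the computations in \cite{ACT}. For general kernels the answer is negative \cite{CCS}.

For linear downstream averages and decreasing velocities, convergence was proved for monotone data in \cite{KP19}, for the exponential kernel in \cite{BS20,BS21,CCDKP}, and for convex kernels in \cite{CCMS} (see also \cite{DH}). These results rest on total variation bounds. More recently, such bounds were replaced by compensated compactness in \cite{CDH}, and by viscosity solutions of Hamilton--Jacobi equations in \cite{KP26}, where the convergence is weak-star. Nonlinear averages are treated in \cite{BenPorat} by an Ole\u{\i}nik estimate, under structural conditions on the nonlinearities.

Chiarello, Keimer and Pflug \cite{CKP} introduced the model in which $W_\eta$ is a weighted $p$-norm. Their main result \cite[Theorem 3.18]{CKP} concerns the exponential kernel, a strictly concave flux, and data of finite total variation bounded away from zero. It states that $q_\eta$ and $W_\eta$ converge to the entropy solution in $C([0,T];L^1_\loc(\R))$, provided that $p\geq1$ or $\inf q_0/\sup q_0\geq(1-p)^{1/p}$. The proof regularizes the datum, derives an evolution equation for $W_\eta$, bounds the total variation of $W_\eta^p$, and establishes compactness in time. It then verifies one entropy inequality for the limit and appeals to the single-entropy theorem of \cite{Panov,DOW}.

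Our aim is to replace these steps by a direct comparison of $q_\eta$ with the entropy solution. For every $p$, the derivative $\partial_xW_\eta$ has the sign of $W_\eta-q_\eta$. This alone gives, for each constant $k>0$,
\[
\partial_t|q_\eta-k|+\partial_x\Big(V(W_\eta)|q_\eta-k|-k\,|V(W_\eta)-V(k)|\Big)\leq0 .
\]
With $q_\eta$ in place of $W_\eta$, this is exactly Kru\v{z}kov's inequality. The same computation for the entropy $q_\eta^2$ shows that $W_\eta-q_\eta\to0$, and the classical doubling of variables then applies. We use two textbook facts: the solution formula for the linear continuity equation, and Kru\v{z}kov's existence theorem. No result of \cite{CKP} is used.

The ingredients have precedents. For $p=1$ and $C^2$ entropies, the entropy balance below and the resulting dissipation bound are due to Coclite, De Nitti and Huang \cite[Section 3]{CDH}, who use them for compensated compactness. The quadratic case goes back to Bressan and Shen \cite{BS21}. The comparison method is that of Kru\v{z}kov \cite{Kruzkov} and Kuznetsov \cite{Kuznetsov}. Flux errors in divergence form, and the exponent $1/4$, are treated systematically by Bouchut and Perthame \cite{BP}. For $p=1$, Kuznetsov's method was applied to $W_\eta$ in \cite{CCMS}, together with a total variation bound. What we add is that the balance holds for every $p$, and that its Kru\v{z}kov form makes compactness unnecessary.

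Section~\ref{sec:model} introduces the model and proves the maximum principle. Section~\ref{sec:limit} contains the convergence proof; the theorem of \cite{CKP} is Corollary~\ref{cor:CKP}. Section~\ref{sec:conclusion} lists some open problems.

\section{Model class and basic properties of nonlocal solutions}\label{sec:model}
Fix $T>0$ and $p\in(0,\infty)$, and write $\OT\coloneqq(0,T)\times\R$.

\begin{defi}[The nonlocal problem and its weak solutions]\label{defi:model}
For $\eta>0$, consider
\begin{equation}\label{eq:model}
\partial_tq+\partial_x\big(V(W)q\big)=0,\qquad q(0,\cdot)=q_0,\qquad
W(t,x)\coloneqq\bigg(\frac p\eta\int_x^\infty\e^{p(x-y)/\eta}q(t,y)^p\dd y\bigg)^{1/p}.
\end{equation}
A \textbf{weak solution} is a nonnegative function $q\in C([0,T];L^1_\loc(\R))\cap L^\infty(\OT)$ that takes the initial value $q_0$ and satisfies the equation in the sense of distributions on $\OT$.
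\end{defi}

\begin{ass}[Datum and velocity]\label{ass:data}
We assume the following.
\begin{description}
\item[Initial datum:] $q_0\in L^\infty(\R)$ and $0<m\leq q_0\leq M$ a.e., for constants $m$ and $M$.
\item[Velocity:] $V\in W^{2,\infty}_\loc(\R)$ and $V'\leq0$.
\end{description}
\end{ass}

We write $q_\eta,W_\eta$ when the dependence on $\eta$ matters. Constants $c,C>0$ depend only on $p,T,m,M$ and $V$. Differentiating the definition of $W^p$ gives
\begin{equation}\label{eq:identity}
\partial_xW^p=\frac p\eta\,(W^p-q^p).
\end{equation}

We recall the method of characteristics, see \cite[Section 2]{AC} or \cite{KP17}. Let $v$ be bounded and continuous on $[0,T]\times\R$, and Lipschitz in $x$ uniformly in $t$. Its flow, defined by $\partial_tX=v(t,X)$ and $X(0,y)=y$, is increasing and bi-Lipschitz in $y$, uniformly in $t$. The linear problem $\partial_tq+\partial_x(vq)=0$, $q(0,\cdot)=q_0$, has exactly one bounded weak solution. It belongs to $C([0,T];L^1_\loc(\R))$, and $r(t,y)\coloneqq q(t,X(t,y))$ and $J\coloneqq\partial_yX$ satisfy, for a.e.\ $y$,
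\begin{equation}\label{eq:char}
rJ=q_0,\qquad \partial_tJ=J\,(\partial_xv)(t,X),\qquad \partial_tr=-r\,(\partial_xv)(t,X).
\end{equation}

\begin{lem}[Characteristics and maximum principle]\label{lem:max}
Let Assumption~\ref{ass:data} hold and let $q$ be a weak solution of \eqref{eq:model}. Then \eqref{eq:char} holds with $v=V(W)$, and both $q$ and $W$ take values in $[m,M]$.
\end{lem}
\begin{proof}
The conservation law gives $\int_x^{x+\ell}q(t,y)\dd y\geq m\ell-2T\|vq\|_{L^\infty}$, which is at least $1$ for large $\ell$. Hence the bounded continuous function $W$ has a positive lower bound, which for now may depend on $\eta$. By \eqref{eq:identity}, $v$ is Lipschitz in $x$, so \eqref{eq:char} applies. With $W$ evaluated at $(t,X)$, it yields
\begin{equation}\label{eq:ode}
\partial_tr^p=\kappa\,(W^p-r^p),\qquad \kappa\coloneqq-\frac p\eta\,r^p\,W^{1-p}\,V'(W),
\end{equation}
where $\kappa$ is nonnegative and bounded. Put $h(t)\coloneqq\|(r(t,\cdot)^p-M^p)^+\|_{L^\infty}$. Since $W^p$ is an average of $q^p$, we have $W^p\leq M^p+h(t)$. Thus $\partial_tr^p\leq\|\kappa\|_{L^\infty}h(t)$ wherever $r>M$, and so $h(t)\leq\|\kappa\|_{L^\infty}\int_0^th$. Gronwall's lemma gives $h=0$. The same argument for $(m^p-r^p)^+$ gives the lower bound. Both bounds pass to the average $W^p$.
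\end{proof}

The convergence proof applies to any weak solution. The following remark is therefore not needed for it, and only records that there is exactly one.

\begin{rem}[Existence and uniqueness]\label{rem:wellposed}
\normalfont
In the variable $y$, the nonlocal term $W(t,X(t,y))$ is the following function of $r(t,\cdot)$:
\[
w(y)=\bigg(\frac p\eta\int_y^\infty\exp\Big(-\frac p\eta\int_y^zJ\Big)\,r(z)^pJ(z)\dd z\bigg)^{1/p},\qquad J=\frac{q_0}r .
\]
So \eqref{eq:ode} is an ordinary differential equation for $r^p$ in $L^\infty(\R)$. Its right-hand side is bounded and Lipschitz on each set $\{a\leq r\leq b\}$ with $0<a<b$, because the exponential decays at a uniform rate there. By the Picard--Lindel\"of theorem it has a unique local solution with $r(0,\cdot)=q_0$. The Gronwall argument above keeps this solution in $[m,M]$, so it is global. Since $r$ determines $X(t,y)=y+\int_0^tV(w(s,y))\dd s$, and hence $q$, weak solutions are unique.

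Conversely, start from this solution $r$ and define $X$ by the last formula. From $\partial_yw^p=\frac p\eta J(w^p-r^p)$ we get $\partial_yV(w)=-J\partial_tr/r=\partial_tJ$, so $\partial_yX=J$. Hence $q(t,X(t,y))\coloneqq r(t,y)$ defines a function whose nonlocal term satisfies $W(t,X)=w$. Then $X$ is the flow of $V(W)$ and $rJ=q_0$, so $q$ is a weak solution.
\end{rem}

\section{The singular limit problem}\label{sec:limit}
Throughout this section, Assumption~\ref{ass:data} holds and $q=q_\eta$ is a weak solution of \eqref{eq:model}. We set
\[
f(s)\coloneqq sV(s),\qquad F(a,k)\coloneqq\sgn(a-k)\big(f(a)-f(k)\big),\qquad L\coloneqq\max_{[m,M]}|f'| ,
\]
and measure errors in the weighted norm
\[
\|g\|_\psi\coloneqq\int_\R|g(x)|\,\psi(x)\dd x,\qquad\psi(x)\coloneqq\e^{-|x|}.
\]
This norm controls the $L^1$ norm on every bounded set. Note that $|\psi'|=\psi$ a.e. All coefficients below are bounded for fixed $\eta$, so by density we may use test functions $\theta(t)\psi(x)$ with $\theta\in C_{\mathrm c}^\infty(0,T)$.

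\subsection{Entropy estimates for the nonlocal solution}

\begin{lem}[Entropy balance]\label{lem:entropy}
For every $k\in[m,M]$, we have in the sense of distributions on $\OT$
\begin{align}
\partial_t|q-k|+\partial_x\Big(V(W)|q-k|-k\,|V(W)-V(k)|\Big)&\leq0,\label{eq:kruzkov}\\
\partial_tq^2+\partial_x\Big(V(W)q^2+\int_m^Ws^2V'(s)\dd s\Big)&=-\frac1\eta D(W,q),\label{eq:square}
\end{align}
where $D(a,b)\coloneqq|V'(a)|\,a^{1-p}(a^p-b^p)(a^2-b^2)\geq0$.
\end{lem}
\begin{proof}
Let $\alpha(s)=|s-k|$ or $\alpha(s)=s^2$, and put $P(s)\coloneqq s\alpha'(s)-\alpha(s)$. Thus $P(s)=k\sgn(s-k)$ or $P(s)=s^2$, and $P$ is nondecreasing on $[m,M]$. By \eqref{eq:char} and the chain rule for Lipschitz functions,
\[
\partial_t\big(\alpha(r)J\big)=-P(r)\,(\partial_xv)(t,X)\,J,\qquad v=V(W).
\]
Multiply by $\phi(t,X(t,y))$ for a test function $\phi$, integrate by parts in $t$, and substitute $x=X(t,y)$. This gives $\partial_t\alpha(q)+\partial_x(v\alpha(q))=-P(q)\,\partial_xv$. If $G$ is a primitive of $PV'$, then $\partial_xG(W)=P(W)\,\partial_xv$. Adding the two identities and using \eqref{eq:identity}, we obtain
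\[
\partial_t\alpha(q)+\partial_x\big(v\alpha(q)+G(W)\big)=\frac1\eta\,V'(W)\,W^{1-p}\,(W^p-q^p)\big(P(W)-P(q)\big).
\]
The right-hand side is nonpositive, since $V'\leq0$ and both $s^p$ and $P(s)$ are nondecreasing. For $\alpha(s)=s^2$, this is \eqref{eq:square}. For $\alpha(s)=|s-k|$, the choice $G(s)=-k|V(s)-V(k)|$ gives \eqref{eq:kruzkov}.
\end{proof}

\begin{lem}[The gap between density and nonlocal term]\label{lem:gap}
Let $E_\eta\coloneqq\int_0^T\|W(t,\cdot)-q(t,\cdot)\|_\psi\dd t$. If $V'<0$ on $(m,M]$, then $E_\eta\to0$ as $\eta\to0$. If $V'<0$ on $[m,M]$, then $E_\eta\leq C\sqrt\eta$.
\end{lem}
\begin{proof}
Test \eqref{eq:square} with $\theta(t)\psi(x)$ and let $\theta\uparrow1$ with $\int|\theta'|\leq2$. The density and the flux in \eqref{eq:square} are bounded by $C$, so
\begin{equation}\label{eq:dissipation}
\iint_\OT D(W,q)\,\psi\dd x\dd t\leq C\eta .
\end{equation}
If $V'<0$ on $[m,M]$, then $D(a,b)\geq c(a-b)^2$ on $[m,M]^2$, and the Cauchy--Schwarz inequality gives $E_\eta\leq C\sqrt\eta$.

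Now allow $V'(m)=0$, and fix $\lambda>0$. On the compact set $\{(a,b)\in[m,M]^2:a^p-b^p\geq\lambda\}$ we have $a>m$, so $D$ is positive there. Hence $(a^p-b^p)^+\leq\lambda+C_\lambda D(a,b)$ on $[m,M]^2$, for some constant $C_\lambda$. By $|z|=2z^+-z$ and \eqref{eq:identity},
\[
|W^p-q^p|\leq2\lambda+2C_\lambda D(W,q)-\frac\eta p\,\partial_xW^p .
\]
Integrate against $\psi$, using \eqref{eq:dissipation} for the second term and integration by parts for the third. Since $s\mapsto s^p$ is bi-Lipschitz on $[m,M]$, we get $E_\eta\leq C(\lambda+C_\lambda\eta+\eta)$. Let $\eta\to0$ and then $\lambda\to0$.
\end{proof}

\subsection{The local conservation law}
We need the following classical result, see \cite{Kruzkov} and \cite[Chapter VI]{Dafermos}.

\begin{theo}[Entropy solutions]\label{theo:local}
The problem $\partial_tq_*+\partial_xf(q_*)=0$, $q_*(0,\cdot)=q_0$, has a unique entropy solution $q_*\in C([0,\infty);L^1_\loc(\R))$. It takes values in $[m,M]$ and satisfies, for all $k\in\R$,
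\begin{equation}\label{eq:local}
\partial_t|q_*-k|+\partial_xF(q_*,k)\leq0\qquad\text{in }\mathcal D'((0,\infty)\times\R).
\end{equation}
If $q_0$ has finite total variation, then $\|q_*(t+a,\cdot+b)-q_*(t,\cdot)\|_{L^1(\R)}\leq(La+b)\,|q_0|_{TV(\R)}$ for $t,a,b\geq0$.
\end{theo}

The definition through convex $C^2$ entropies, used in \cite{CKP}, gives the same solution. We denote its modulus of continuity by
\[
\mu(\delta)\coloneqq\sup\big\{\|q_*(t+a,\cdot+b)-q_*(t,\cdot)\|_\psi:\ t\in[0,T],\ a,b\in[0,\delta]\big\}.
\]
The function $\mu$ is bounded. The map $(t,b)\mapsto q_*(t,\cdot+b)$ is continuous for $\|\cdot\|_\psi$, hence uniformly continuous on compact sets, so $\mu(\delta)\to0$ as $\delta\to0$.

\subsection{Convergence to the entropy solution}

\begin{theo}[Singular limit for every $p$]\label{theo:main}
Let $p\in(0,\infty)$, let Assumption~\ref{ass:data} hold, and suppose that $V'<0$ on $(m,M]$. Then
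\[
\sup_{t\in[0,T]}\Big(\|q_\eta(t,\cdot)-q_*(t,\cdot)\|_\psi+\|W_\eta(t,\cdot)-q_*(t,\cdot)\|_\psi\Big)\longrightarrow0\qquad\text{as }\eta\to0 .
\]
In particular, $q_\eta$ and $W_\eta$ converge to $q_*$ in $C([0,T];L^1_\loc(\R))$. If moreover $V'(m)<0$ and $q_0$ has finite total variation, then the supremum is at most $C(1+|q_0|_{TV(\R)})\,\eta^{1/4}$ for $\eta\leq\min\{1,p/2\}$.
\end{theo}
\begin{proof}
\emph{The density.} Since $V$ is nonincreasing, $F(a,k)=V(a)|a-k|-k|V(a)-V(k)|$. The flux in \eqref{eq:kruzkov} therefore differs from $F(q,k)$ by at most $C|W-q|$, uniformly in $k\in[m,M]$.

Fix $\delta\in(0,1]$ and a probability density $\omega\in C^\infty_{\mathrm c}((0,\delta)^2)$ with $\|\nabla\omega\|_{L^1}\leq C/\delta$. Define
\begin{align*}
A(t,x)&\coloneqq\iint|q(t,x)-q_*(s,y)|\,\omega(s-t,y-x)\dd y\dd s,\\
B(t,x)&\coloneqq\iint F\big(q(t,x),q_*(s,y)\big)\,\omega(s-t,y-x)\dd y\dd s .
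\end{align*}
Then $|B|\leq LA$. The function $t\mapsto\|A(t,\cdot)\|_\psi$ is continuous on $[0,T]$ and differs from $\|q(t,\cdot)-q_*(t,\cdot)\|_\psi$ by at most $\mu(\delta)$.

For a test function $\phi\geq0$ on $\OT$, put $\Phi\coloneqq\phi(t,x)\,\omega(s-t,y-x)$. Test \eqref{eq:kruzkov} with $\Phi$ in the variables $(t,x)$, taking $k=q_*(s,y)$. Test \eqref{eq:local} with $\Phi$ in the variables $(s,y)$, taking $k=q(t,x)$. Integrate each inequality over the remaining two variables and add. Since $F$ is symmetric, $\Phi_t+\Phi_s=\phi_t\omega$ and $\Phi_x+\Phi_y=\phi_x\omega$, we obtain
\[
-\iint_\OT\big(A\phi_t+B\phi_x\big)\dd x\dd t\leq C\iint_\OT|W-q|\Big(|\phi_x|+\frac\phi\delta\Big)\dd x\dd t .
\]
Choose $\phi=\theta(t)\e^{-Lt}\psi(x)$ with $0\leq\theta\leq1$. From $|B|\leq LA$ and $|\phi_x|=\phi$ we get $A\phi_t+B\phi_x\leq\theta'\e^{-Lt}A\psi$. Letting $\theta$ approach the indicator function of $(0,\tau)$, where $\tau\in(0,T]$, gives
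\[
\e^{-L\tau}\|A(\tau,\cdot)\|_\psi\leq\|A(0,\cdot)\|_\psi+\frac C\delta E_\eta .
\]
As $q(0,\cdot)=q_*(0,\cdot)$, it follows that
\begin{equation}\label{eq:error}
\sup_{t\in[0,T]}\|q(t,\cdot)-q_*(t,\cdot)\|_\psi\leq C\Big(\mu(\delta)+\frac{E_\eta}\delta\Big).
\end{equation}
By Lemma~\ref{lem:gap}, the right-hand side vanishes if we let $\eta\to0$ and then $\delta\to0$.

\emph{The nonlocal term.} Write $W(t,x)^p=\int_0^\infty\e^{-z}q(t,x+\eta z/p)^p\dd z$. Recall that $s\mapsto s^p$ is bi-Lipschitz on $[m,M]$, and note that $\|g(\cdot+b)\|_\psi\leq\e^b\|g\|_\psi$ for $b\geq0$. For $\eta\leq p/2$, this gives
\begin{equation}\label{eq:errorW}
\begin{aligned}
\|W(t,\cdot)-q_*(t,\cdot)\|_\psi&\leq C\int_0^\infty\e^{-z}\,\|q(t,\cdot+\eta z/p)-q_*(t,\cdot)\|_\psi\dd z\\
&\leq C\|q(t,\cdot)-q_*(t,\cdot)\|_\psi+C\int_0^\infty\e^{-z}\mu(\eta z/p)\dd z .
\end{aligned}
\end{equation}
The last integral does not depend on $t$ and tends to zero by dominated convergence.

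\emph{The rate.} Under the additional assumptions, $E_\eta\leq C\sqrt\eta$ and $\mu(b)\leq(1+L)\,b\,|q_0|_{TV(\R)}$ for all $b>0$. Take $\delta=\eta^{1/4}$ in \eqref{eq:error} and insert the result into \eqref{eq:errorW}.
\end{proof}

It remains to observe that strict concavity of the flux implies our condition on $V'$.

\begin{cor}[The theorem of Chiarello, Keimer and Pflug]\label{cor:CKP}
Let $p\in(0,\infty)$, let $q_0\in L^\infty(\R)$ satisfy $q_0\geq q_{\min}>0$, and let $V\in W^{2,\infty}_\loc(\R)$ satisfy $V'\leq0$. Suppose that $s\mapsto sV(s)$ is strictly concave on $[q_{\min},\|q_0\|_{L^\infty(\R)}]$. Then, for every bounded open set $\Omega\subset\R$,
\[
\lim_{\eta\to0}\|q_\eta-q_*\|_{C([0,T];L^1(\Omega))}=0=\lim_{\eta\to0}\|W_\eta-q_*\|_{C([0,T];L^1(\Omega))}.
\]
\end{cor}
\begin{proof}
Take $m=q_{\min}$ and $M=\|q_0\|_{L^\infty(\R)}$. For $s\in(m,M]$, strict concavity gives $f(s)-f(m)>(s-m)f'(s)$ and $f'(s)<f'(m)$. Hence
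\[
s^2V'(s)=sf'(s)-f(s)<mf'(s)-f(m)<mf'(m)-f(m)=m^2V'(m)\leq0 ,
\]
and Theorem~\ref{theo:main} applies.
\end{proof}

\begin{rem}[Comparison of the hypotheses]
\normalfont
Corollary~\ref{cor:CKP} contains \cite[Theorem 3.18]{CKP}. That theorem assumes in addition that $q_0$ has finite total variation and, for $p<1$, that $\inf q_0/\sup q_0\geq(1-p)^{1/p}$. Both conditions enter there through the total variation estimate for $W_\eta^p$, which we neither use nor recover.
\end{rem}

\section{Conclusion and open problems}\label{sec:conclusion}
For the exponential kernel, the singular limit follows from one entropy balance, applied to $|q-k|$ and to $q^2$, and a doubling of variables. The exponent $p$ affects only the constants. In particular, the question raised in \cite{CKP} about unrestricted convergence for $p\in(0,1)$ has a positive answer for this kernel, for data bounded away from zero and velocities with $V'<0$. The argument leaves the following questions open.
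\begin{itemize}
\item For other monotone kernels, $\partial_xW_\eta$ need not have the sign of $W_\eta-q_\eta$. Is there a substitute for \eqref{eq:kruzkov}?
\item Can the method treat data that vanish, or velocities that are constant on an interval? In the first case $V(W_\eta)$ need not be Lipschitz for $p>1$. In the second case \eqref{eq:dissipation} no longer controls $W_\eta-q_\eta$.
\item Can the rate $\eta^{1/4}$ be improved to $\eta^{1/2}$, as is known for $p=1$ \cite{CCMS}, without any restriction on $p$ or on the oscillation of the datum? By \eqref{eq:error}, the bound $E_\eta\leq C\eta$ would suffice.
\end{itemize}

\end{document}
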